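# Restrictions of weight one Eisenstein series and Yang's spanning problem

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

### 1.1 Modular forms attached to CM fields

Hecke proposed to study class numbers of CM fields by restricting weight one Hilbert Eisenstein series to the diagonal. Yang [Ya] carried out the construction in general.

Let $L$ be a totally real field of degree $d$ with different $\partial_L$, and let $K/L$ be a CM extension with character $\chi_{K/L}$. Let $\mathcal N$ be a square-free product of primes of $L$ that are inert in $K$. Choose a fractional ideal $\mathfrak A$ of $K$ and a totally positive $\xi\in L$ with $\xi N_{K/L}(\mathfrak A)\partial_L=\mathcal N$. The associated coherent Eisenstein series has diagonal restriction

$$\mathcal F(\tau)=1+\frac{2^{d-1}}{L(0,\chi_{K/L})}\sum_{\substack{\nu\in\mathcal N\partial_L^{-1}\\ \nu\gg0}}\ \prod_{v\mid d_{K/L}}\bigl(1+\chi_{K/L,v}(\xi\nu)\bigr)\,\rho(\nu\partial_L\mathcal N^{-1})\,e(\tau\operatorname{Tr}\nu).\tag{1}$$

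Here $e(z)=e^{2\pi iz}$, and $\rho(\mathfrak a)$ counts the integral ideals of $K$ of relative norm $\mathfrak a$. If

$$d_{K/L}\mathcal N\cap\mathbb Z=N\mathbb Z,\qquad \chi_{K/L}|_{\mathbb A^\times}=\psi,$$

then $\mathcal F\in M_d(N,\psi)$. Let $\mathcal Y_d(N,\psi)$ be the span of all these forms. Yang's spanning problem asks whether it is the whole space.

For $d=2$ there is an obstruction coming from central $L$-values [Li], [KP]. We show that there is none in composite degree $d\ge8$. For **every composite $d\ge 8$, every square-free $N$, and every real character $\psi$ modulo $N$ with $\psi(-1)=(-1)^d$**, Theorem 7.1 gives

$$\mathcal Y_d(N,\psi)=M_d(N,\psi).\tag{2}$$

The only exception is $N=1$, $d\equiv2\pmod 4$, where the family is empty. Our method does not reach prime degrees or $d=4,6$.

### 1.2 From weight one to weight $k$

Write $d=kb$, and fix a totally real field $F$ of degree $b$. We average (1) over fields $L$ of degree $k$ over $F$, generated by endomorphisms of the lattices in one genus. A square-free sieve keeps only maximal orders, and the average tends to the restriction of an Eisenstein series of weight $k$ over $F$. For odd $d$ the sieve uses a tail estimate of Oller [Ol]. For even $d$ it is elementary.

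### 1.3 Small generators and Rankin-Selberg convolution

We then vary $F$. For $b\ge 3$ no Euler product is available for the inner product of the restriction with a cusp form. We construct fields $F=\mathbb Q(\theta)$ in which $\theta$ has the smallest height that the discriminant allows. In these fields the orbit of $\theta$ under $\mathrm{PGL}_2(\mathbb Q)$ dominates the cuspidal part of the restriction.

In the limit, the real and $p$-adic conjugates of $\theta$ become independent variables. Integrating over them produces local Rankin-Selberg convolutions in their range of absolute convergence, and these do not vanish. This gives a spanning theorem in weight $k\ge2$ (Theorem 5.3), where the degree $b$ may be prime.

### 1.4 Previous work

Li [Li] determined the span for a family of biquadratic fields $K$ when $d=2$. Keaton and Pitale [KP] computed the inner product with an eigenform over real quadratic fields. They pointed out that non-vanishing against eigenforms does not by itself prove spanning. Higher weights were studied at level one by Kohnen and Zagier [KZ] for quadratic fields, and by Bogo and Li [BL] for fields of higher degree. Branchereau [Br] interprets weight one restrictions as theta lifts of torus cycles. Each form (1) is an average of theta series, so (2) also refines the basis problem studied by Waldspurger [Wa].

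Several ideas used below come from elsewhere. Splitting a restricted Eisenstein series into orbits on $\mathbb P^1(F)$ appears in [KZ] and [BL]. Factoring a discriminant by means of rational critical points follows Kedlaya [Ke]. Lemma 4.2 builds on the comparison of heights and discriminants in [Sil]. The passage between endomorphisms of lattices and ideal lattices is classical (see [BF]). Oller's estimate extends the work of Bhargava, Shankar and Wang [BSW].

### 1.5 Structure of the paper

Section 2 fixes notation. Section 3 constructs the fields, and Section 4 finds the limit of their Eisenstein series. Section 5 contains the local integrals and the theorem in weight $k$. Section 6 carries out the average over CM fields. The main theorem is proved in Section 7.

## 2 Preliminaries

Fix $k\ge2$ and $b\ge3$ with $(k,b)\ne(2,3)$, and put $d=kb$. Then

$$d/2-k\ge 3/2.\tag{3}$$

Let $N$ be square-free and let $\psi$ be a real character modulo $N$ with $\psi(-1)=(-1)^d$. Let $\Delta$ be its fundamental discriminant, with $\Delta=1$ for trivial $\psi$. Thus $\Delta\mid N$, $\Delta\equiv1\pmod4$, and $\Delta$ has sign $(-1)^d$.

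For a prime $p$, define a square class $u$ of $\mathbb Q_p^\times$ as follows. It is trivial for even $k$, and it generates the unramified quadratic extension for odd $k$.

### 2.1 Eisenstein series

Let $F$ be totally real of degree $b$, with integers $\mathfrak o$, different $\partial$ and discriminant $D$. Write $\mathrm N$ for the absolute norm. For $\alpha\in F^\times$, let $\chi$ be the character of $F(\sqrt\alpha)/F$. We call $(F,\alpha)$ *admissible* if the following hold.

- The element $\alpha$ has sign $(-1)^k$ at every real place, and $\chi$ is unramified at the finite places not dividing $N$.
- We have $\mathrm N\alpha\in\Delta\mathbb Q^{\times2}$, so that $\chi|_{\mathbb A^\times}=\psi$.
- Every $p\mid N$ splits completely as $\mathfrak p_1\cdots\mathfrak p_b$, and the square classes of $\alpha$ at these primes are
$$(\Delta,1,\dots,1,u,u).\tag{4}$$

Put $a_p=1$ if $p\mid\Delta$, and $a_p=b-1$ otherwise.

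A *section* at a finite place $v$ is a function on $F_v^2\setminus\{0\}$ satisfying $\Phi_v(tx)=\chi_v(t)|t|_v^{-k}\Phi_v(x)$. For $v\nmid N$ we use the spherical section, which is $1$ on primitive vectors. For $v\mid N$ we use the span $I_v$ of two sections, given on primitive vectors by

$$\Phi^0(c,c')=\chi_v(c')\,1_{|c|_v<1},\qquad \Phi^1(c,c')=\chi_v(c)\,1_{|c|_v=1}.$$

For $\Phi=\prod\Phi_v$, the restricted Eisenstein series is

$$E(\tau;\Phi)=\sum_{(c:c')\in\mathbb P^1(F)}\Phi(c,c')\,\mathrm N(c\tau+c')^{-k}\ \in M_d(N,\psi).\tag{5}$$

For $k=2$ we use Hecke summation. The result is holomorphic because $b>1$.

For $y\in F$, define the denominator ideal by $\mathfrak c(y)^{-1}=\mathfrak o+y\mathfrak o$. Then $|\Phi(1,y)|\ll \mathrm N\mathfrak c(y)^{-k}$, and the usual Fourier expansion is

$$E(\tau;\Phi)=\Phi(0,1)+\frac{(-2\pi i)^d}{\Gamma(k)^b\sqrt D}\sum_{\substack{\nu\in\partial^{-1}\\\nu\gg0}}\mathrm N\nu^{k-1}e(\tau\operatorname{Tr}\nu)\sum_{\mathfrak c}\sum_{\substack{y\in F/\mathfrak o\\\mathfrak c(y)=\mathfrak c}}\Phi(1,y)e(\operatorname{Tr}\nu y).\tag{6}$$

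### 2.2 Theta series

We use totally positive spaces $(V,q)$ of dimension $2k$ over $F$, of two kinds.

- **Case (O):** $k=2$, $V$ is a quadratic space of discriminant $\alpha$, and $G=\mathrm{SO}(V)$.
- **Case (U):** $k$ is odd, $V$ is Hermitian over $K_\alpha=F(\sqrt\alpha)$, $q(z)=\langle z,z\rangle$, and $G=\mathrm U(V)$.

For a lattice $\Lambda\subset V$, put $\Theta(\Lambda)=\sum_{z\in\Lambda}e(\tau\operatorname{Tr}q(z))$. Duals are taken with respect to $\operatorname{Tr}q$. Suppose that $q(\Lambda)$ and $Nq(\Lambda^\vee)$ lie in $\partial^{-1}$. The Siegel-Weil formula [Si], [We], [KR] states that, for the probability measure,

$$\int_{G(F)\backslash G(\mathbb A_{F,f})}\Theta(g\Lambda)\,dg=E(\tau;\Phi).\tag{7}$$

Here, for $v\mid N$, we have $\Phi_v=\Phi^0+z_v\Phi^1$, where $z_v$ depends only on $\Lambda_v$ and $|z_v|=[\Lambda_v^\vee:\Lambda_v]^{-1/2}$.

The same formula for binary spaces identifies (1) with the average of the theta series of $(t\mathfrak A,\operatorname{Tr}\xi z\bar z)$ over the finite ideles $t$ of $K$ of relative norm one.

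## 3 Totally real fields with a small generator

### 3.1 Set-up

For non-zero $\beta_1,\dots,\beta_b$ with sum zero, let $R=R_\beta$ be the Laurent polynomial without constant term such that $R'(x)=\prod(1-\beta_i/x)$. Put

$$f(x)=x^{b-1}(R(x)-t).$$

This polynomial is monic of degree $b$, and $xf'-(b-1)f=\prod(x-\beta_i)$. Conversely, every monic $f$ with $f(0)\neq0$ for which $xf'-(b-1)f$ splits arises in this way.

Let $x_1=\Delta M_1^2$ and $x_2=1$, where $M_1>1$ is chosen below. Put $t_j=R(x_j)$ and $c_i=R(\beta_i)$. Let $\theta$ be the class of $x$ modulo $f$, and put

$$\alpha=\Delta\,\frac{\theta-x_1}{\theta-x_2}.$$

Then

$$\frac{t-t_1}{t-t_2}=\Delta^{-b}(x_2/x_1)^{b-1}\,\mathrm N\alpha\equiv\Delta\,\mathrm N\alpha\pmod{\text{squares}}.\tag{8}$$

We call $(\beta,t)$ *balanced* if (8) is a non-zero square.

For generic $\beta$, the numbers $c_1,\dots,c_b,t_1,t_2$ are distinct. Indeed, $R$ is monotone between consecutive real critical points of the same sign, so by symmetry no $c_i-c_j$ vanishes identically. Also $c_i\to0$ and $t_j\to x_j$ when $\beta$ is scaled to zero.

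We now choose balanced data at every place.

*Large primes.* Fix $\beta^0\in\mathbb Z^b$ with distinct critical values. The monodromy group of $R_{\beta^0}$ is transitive and contains a $(b-1)$-cycle and a transposition, so it is $S_b$. The quadratic subcover of its Galois closure has at least three branch points. It therefore differs from every double cover branched only at $t_1,t_2$.

By the Chebotarev theorem for curves, for every large $p$ there is $t\in\mathbb Z_p$ such that $(\beta^0,t)$ is balanced and $f$ is irreducible modulo $p$. This is uniform in the $p$-adic unit $x_1$; if $t_1\equiv t_2\pmod p$, the square condition is automatic. Let $S$ be a finite set containing the exceptional primes, the divisors of $N$, and all $p\le4b$. We may take $S$ as large as we wish.

*Primes in $S$.* Choose $\theta_{p,1},\dots,\theta_{p,b}\in\mathbb Z_p$ such that the $-\Delta\theta_{p,i}$ have the square classes (4). Require also that $v_p(\theta_{p,b})$ and all differences $v_p(\theta_{p,i})-v_p(\theta_{p,i+1})$ be large. Put $f_p=\prod(x-\theta_{p,i})$.

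The Newton polygon of $xf_p'-(b-1)f_p$ has $b-2$ segments of length one and one segment of length two. The latter gives roots close to $\pm(\theta_{p,b-1}\theta_{p,b})^{1/2}$, and these lie in $\mathbb Q_p$ by (4) and Hensel's lemma. So this polynomial splits over $\mathbb Q_p$.

Take $M_1$ to be a large power of $\prod_{p\in S}p$. Then $\alpha$ has the square class of $-\Delta\theta_{p,i}$ at the $i$-th root, and the data are balanced by (8). All of this persists when $\theta_{p,b}$ varies in a small coset $U_p$ of $p^{r_p}\mathbb Z_p$. We take $r_p>v_p(\theta_{p,b}-\theta_{p,i})$ for all $i<b$.

*The real place.* Let $f_\infty$ be monic of degree $b$ with distinct, sufficiently large, real roots. By Rolle's theorem, $xf_\infty'-(b-1)f_\infty$ has at least $b-1$ real roots, so it splits. If $k$ is odd and $b$ is even, enlarge $M_1$ so that the roots lie between $x_2$ and $x_1$. In all other cases, "sufficiently large" means larger than both $x_j$. Then $\alpha$ has sign $(-1)^k$ at every root, and the data are balanced.

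### 3.2 The construction

A primitive binary form is *maximal at $p$* if, after a substitution in $\mathrm{GL}_2(\mathbb Z_p)$ that makes its leading coefficient a unit, its root generates the maximal order over $\mathbb Z_p$.

**3.1 Proposition.** *Fix $\theta_{p,b}\in U_p$ for $p\in S$, and fix $f_\infty$ as above. There are admissible pairs $(F_n,\alpha_n)$ with $F_n=\mathbb Q(\theta_n)$ having the following properties. Here $f_n$ is the minimal polynomial of $\theta_n$, and $H_n$ is the least common denominator of its coefficients.*

1. *We have $f_n\to f_p$ for $p\in S\cup\{\infty\}$, and $\alpha_n$ has the classes (4) above every $p\in S$.*
2. *For fixed $p\notin S$ and large $n$, $f_n$ is $p$-integral and irreducible modulo $p$.*
3. *The binary form attached to $H_nf_n$ is maximal at every $p\notin S$.*
4. *We have $H_n\to\infty$ and $D_{F_n}\asymp H_n^{2b-2}$.*

*Proof.* Let $S_0\supsetneq S$ be finite. We approximate the chosen data at $S_0\cup\{\infty\}$. The sequence is obtained by enlarging $S_0$ and improving the approximation.

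*Choice of $\beta$.* Take $\beta_i=n_i/n_0$ with $\sum_{i=1}^b n_i=0$ and a suitable large denominator $n_0$. The approximation places $n_1,\dots,n_{b-1}$ in residue classes and long intervals. For a positive proportion of these vectors, no prime outside $S_0$ divides two of $n_1,\dots,n_b$, since these are pairwise independent linear forms. Choose such a $\beta$ for which $c_1,\dots,c_b,t_1,t_2$ are distinct.

Let $S'\supset S_0$ be a finite set outside which the $\beta_i$, the $x_j-\beta_i$, and the differences of $c_1,\dots,c_b,t_1,t_2$ are units.

*The primes of $S'\setminus S_0$.* Let $Q_1(x,y)$ be the homogenization of $x^{b-1}R(x)$, scaled to be primitive at $p$. At most one $\beta_i$ has positive valuation, so $Q_1$ has at most a simple zero at $x=0$ modulo $p$. Its coefficient of $x^{b-1}y$ is zero.

Hence the pencil $Q_1-sx^{b-1}y$ has only simple base points modulo $p$, and its moving part has degree between $1$ and $b<p$. Its generic member is separable, so at most $2b-2$ residues $s$ give a repeated root.

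The ratio (8) has the form $(s-s_1)/(s-s_2)$ with $s_j\in\mathbb Z_p$. For at least $(p-3)/2>2b-2$ residues, $(s-s_1)(s-s_2)$ is a non-zero square. We can therefore choose a balanced $t\in\mathbb Q_p$ for which the primitive form is separable modulo $p$ and does not vanish at $x_1$ or $x_2$ modulo $p$. For nearby $t$, the form is maximal at $p$ and $\alpha$ is a unit above $p$.

*Choice of $t$.* Set (8) equal to $(w_1/w_2)^2$, that is,

$$t=\frac{t_1w_2^2-t_2w_1^2}{w_2^2-w_1^2}.$$

Our requirements at $S'\cup\{\infty\}$ are non-empty open conditions on $w_1/w_2$. Consider

$$\Pi(w_1,w_2)=(w_2^2-w_1^2)\prod_i\bigl((t_1-c_i)w_2^2-(t_2-c_i)w_1^2\bigr).$$

This form is square-free, its factors have degree at most two, and $\Pi(0,1)$ is a unit outside $S'$. The square-free sieve for binary forms [Gr] gives infinitely many coprime pairs that meet the open conditions and make $\Pi$ square-free outside $S'$.

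Let $p\notin S'$. If $p\mid w_2^2-w_1^2$, the primitive form is the product of a linear form and an Eisenstein polynomial, coprime modulo $p$. It is maximal, its roots modulo $p$ are $0$ and $\infty$, and $\alpha$ is a unit.

Otherwise $f$ is $p$-integral. Its discriminant is a unit times $\prod(t-c_i)$, which has valuation at most one, so the form is again maximal. If $\theta\equiv x_j$ at a prime above $p$, then $x_j$ is a simple root modulo $p$. The valuation of $\theta-x_j$ there is $v_p(t-t_j)=2v_p(w_j)$. Thus $\alpha$ has even valuations above $p$, and $\chi$ is unramified there.

The polynomial $f$ is irreducible because $S_0\ne S$. This proves admissibility and 1–3, and we can choose $t$ with arbitrarily large denominator. Finally, $\operatorname{disc}(H_nf_n)\asymp H_n^{2b-2}$. This discriminant agrees with $D_{F_n}$ outside $S$, and its $S$-part is bounded by 1. ∎

## 4 The limit of the restricted Eisenstein series

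Fix a sequence as in Proposition 3.1. Identify the completions above $p\mid N$ with $\mathbb Q_p$, and fix the sections there independently of $n$. We usually omit the index $n$. All estimates are uniform in $n$ and in $\tau$ in a compact subset of the upper half plane $\mathcal H$. Put $Z=H^{5/2}$.

### 4.1 The negligible terms

**4.1 Lemma.** *We have*

$$E(\tau;\Phi)=\Phi(0,1)+\sum_{\mathrm N\mathfrak c(y)\le Z}\Phi(1,y)\,\mathrm N(\tau+y)^{-k}+o(H^{-k}).$$

*Proof.* By Poisson summation, the error is the part of (6) with $\mathrm N\mathfrak c>Z$. The sum over $y$ is a product of Ramanujan sums and Gauss sums of bounded conductor, so it is $\ll \mathrm N\mathfrak c^{-k}\,\mathrm N\gcd(\mathfrak c,\nu\partial)$. Summing over $\mathfrak c$ gives $O(Z^{1-k}(ZD\,\mathrm N\nu)^\epsilon)$.

Every non-zero element of $\mathfrak o$ has Euclidean length at least one. By transference, $\partial^{-1}$ has $O(\sqrt D\,T^b)$ elements of length at most $T$, for $T\ge1$. The total error is therefore $O(Z^{1-k}H^\epsilon)$, and $Z^{1-k}\le H^{-k-1/2}$. ∎

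Call $y\in F$ *generic* if $1,\theta,y,\theta y$ are linearly independent over $\mathbb Q$.

**4.2 Lemma.** *The generic $y$ contribute $O(H^{-k-1/8+\epsilon})$ to the sum in Lemma 4.1.*

*Proof.* We may assume $b\ge4$. Let $J=\mathfrak o+\theta\mathfrak o$, so that $\mathrm NJ=H^{-1}$. The conjugates of $\theta$ are bounded. Restrict to a dyadic range

$$\mathrm N\mathfrak c(y)\asymp Y_0,\qquad \max(1,|y_i|)\asymp Y_i\quad(1\le i\le b),$$

where the $y_i$ are the conjugates of $y$. Put $Y=Y_0Y_1\cdots Y_b$. Each term in this range is $O(Y^{-k})$. Let $\mathcal B\subset\mathbb R^b$ be the box $|x_i|\le CY_i$, with a large constant $C$.

A non-zero proper $\mathbb Q$-subspace of $F$ is never stable under $\theta$. Hence, for generic $y$, the elements $\theta^j$ and $\theta^jy$ with $0\le j\le b-3$ span $F$. They lie in $\mathcal B\cap\mathfrak c^{-1}J^{b-3}$, where $\mathfrak c=\mathfrak c(y)$. By Proposition 3.1, this lattice has covolume $\asymp H^2/Y_0$.

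A symmetric convex body that contains $b$ independent lattice vectors contains $O(\text{volume}/\text{covolume})$ lattice points. It follows that $Y\gg H^2$, and that each $\mathfrak c$ accounts for $O(Y/H^2)$ generic $y$ in our range.

We next count the ideals $\mathfrak c$ that occur. For $T\ge1$, the same principle shows that $T\mathcal B$ contains $O(T^bY/H)$ points of $\mathfrak c^{-1}J^{b-2}$. There are at least $T^{2b-2}$ pairs $P_1,P_2\in\mathbb Z[x]$ of degree at most $b-2$ with coefficients in $[0,T]$. By the pigeonhole principle there is a non-trivial relation

$$P_1(\theta)+yP_2(\theta)=0$$

whose coefficients are $O((Y/H)^{1/(b-2)})$. Here $P_2(\theta)\ne0$, and $\mathfrak c$ divides the integral ideal $P_2(\theta)J^{2-b}$. Since $(b-1)/(b-2)\le3/2$, the divisor bound leaves $O((Y/H)^{3/2}Y^\epsilon)$ possibilities for $\mathfrak c$.

There are also at most $O(Z^{1+\epsilon})$ possibilities, and

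$$\min\bigl(Z,(Y/H)^{3/2}\bigr)\le Z^{3/8}(Y/H)^{15/16}=Y^{15/16}.$$

So the range contributes $O(H^{-2}Y^{2-k-1/16+\epsilon})$. Summing over the ranges with $Y\gg H^2$ gives $O(H^{2-2k-1/8+\epsilon})$, and $2-2k\le-k$. ∎

### 4.2 Basic identity

The remaining points of $\mathbb P^1(F)$ are those of $\mathbb P^1(\mathbb Q)$ and the points $(1:-\theta)\gamma$ with $\gamma\in\mathrm{PGL}_2(\mathbb Q)$. The latter are distinct because $b\ge3$. The rational points give an elliptic Eisenstein series

$$E_{\mathbb Q}(\tau)=\sum_{(c:c')\in\mathbb P^1(\mathbb Q)}\Phi(c,c')(c\tau+c')^{-d},$$

which does not depend on $n$.

To treat the other orbit, put $\Phi_p=\prod_{v\mid p}\Phi_v$ and

$$W_p^{(n)}(g)=|\det g|_p^{d/2}\,\Phi_p((1,-\theta_n)g),\qquad W^{(n)}_\infty(g)=|\det g|^{d/2}j(g,i)^{-d}f_n(gi)^{-k}.$$

For $p\notin S$, rescale so that $W_p^{(n)}(1)=1$. The product of the factors removed is $\pm H^{-k}$.

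For $p\in S\cup\{\infty\}$, define $W_p$ by the same formulas, using the roots of $f_p$. For $p\notin S$, put

$$W_p(g)=|\det g|_p^{d/2}(\psi(p)p^d)^{v_p(g)},$$

where $v_p(g)$ is the least valuation of an entry. Let $W^{(n)}$ and $W$ be the products over all places. These functions have central character $\psi$, and their $L^1$-norms are taken on $\mathrm{PGL}_2$. For $p\notin S$, let $\mathbf 1_p$ be the unit of the spherical Hecke algebra with this central character.

**4.3 Lemma.** *For $p\notin S$ we have $\|W_p^{(n)}-\mathbf 1_p\|_1\ll_d p^{-3/2}$, and likewise for $W_p$. Moreover, $W^{(n)}\to W$ in $L^1$.*

*Proof.* Let $p\notin S$. After a left translation by $\mathrm{GL}_2(\mathbb Z_p)$, we may assume that $\mathbb Z_p[\theta]$ is the maximal order. Consider the vertices at distance $j$ from the origin of the tree. At $\begin{pmatrix}p^j&x\\0&1\end{pmatrix}$, with $x$ modulo $p^j$, we have

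$$|W^{(n)}_p|=p^{-jd/2}\,\mathrm N(p^j,x-\theta)^k.$$

At the other $p^{j-1}$ vertices the absolute value is $p^{-jd/2}$.

If the ideal $(p^j,x-\theta)$ has norm $p^i$, it determines $x$ modulo $p^i$. There are at most $(i+1)^b$ ideals of that norm. So these vertices contribute $O((j+1)^{b+1}p^{-j(d/2-k)})$, and (3) gives the first bound. By part 2 of Proposition 3.1, $W^{(n)}_p=W_p$ for large $n$.

For $p\in S$ the functions converge pointwise. The roots stay apart, so

$$\prod_ip^{\min(j,\,v_p(x-\theta_i))}\ll\max_i p^{\min(j,\,v_p(x-\theta_i))}.$$

This gives the uniform bound $O(p^{-j(d/2-k)})$ at distance $j$.

At the real place, we need the convergence of $f_n(z)^{-k}|\operatorname{Im}z|^{d/2-2}$ in $L^1(\mathbb C)$. Near a root $\theta_i$ this function is $O(|z-\theta_i|^{-1/2})$, and at infinity it is $O(|z|^{-d/2-2})$. These bounds give uniform integrability. ∎

Choose $g_\tau\in\mathrm{SL}_2(\mathbb R)$ upper triangular, with positive diagonal and $g_\tau i=\tau$. Define

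$$P_W(\tau)=(\operatorname{Im}\tau)^{-d/2}\sum_{\gamma\in\mathrm{PGL}_2(\mathbb Q)}W(\gamma g_\tau).$$

**4.4 Proposition.** *For suitable signs, $\pm H_n^k\bigl(E(\tau;\Phi)-E_{\mathbb Q}(\tau)\bigr)\to P_W$ in $L^1_{\rm loc}(\mathcal H)$. In particular, $E_{\mathbb Q}$ and $P_W$ lie in the span of the series $E(\tau;\Phi)$ attached to the fields $F_n$.*

*Proof.* Apply Lemmas 4.1 and 4.2. The truncation changes $E_{\mathbb Q}$ by $O(Z^{-k+2/b})=o(H^{-k})$. The orbit of $\theta$ gives $\pm H^{-k}$ times a truncation of the sum $P_{W^{(n)}}$.

For a fixed $\gamma$, the point $(1:-\theta)\gamma$ has denominator norm $O_\gamma(H)$, so it is included for large $n$. Unfolding shows that, on compact sets, the integral of $\sum_\gamma|W^{(n)}-W|(\gamma g_\tau)$ is $O(\|W^{(n)}-W\|_1)$. The limit now follows from Lemma 4.3 and dominated convergence. The last assertion holds because the span is finite dimensional. ∎

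## 5 The local integrals

Suppose that $\varphi\in S_d(N,\psi)$ is orthogonal to $P_W$ for every choice of $f_\infty$ and of $\theta_{p,b}\in U_p$. For $p\mid N$ we take the section $\Phi^0$ at $\mathfrak p_{a_p}$, and we allow every section at $\mathfrak p_b$. At the other $\mathfrak p_i$ we use fixed sections $\Phi^0+z_{p,i}\Phi^1$. We will show that $\varphi=0$.

Let $\varphi_{\mathbb A}$ be the adelic lift of $\varphi$. Both it and $W$ transform under $\kappa\in K_0(N)$ by $\prod_{p\mid N}\psi_p(\kappa_{22})$. Define $\Psi$ on $\mathbb C\setminus\mathbb R$ by

$$\int_{\mathrm{PGL}_2(\mathbb A_f)}\overline{W_f(h)}\,\varphi_{\mathbb A}(gh)\,dh=|\det g|^{d/2}j(g,i)^{-d}\,\Psi(gi),\qquad g\in\mathrm{GL}_2(\mathbb R),\tag{9}$$

where $W_f$ is the finite part of $W$. Then $\Psi$ is holomorphic and $|y|^{d/2}\Psi(x+iy)$ is bounded. Unfolding $\langle P_W,\varphi\rangle=0$ gives

$$\int_{\mathbb C\setminus\mathbb R}f_\infty(z)^{-k}\,\overline{\Psi(z)}\,|y|^{d-2}\,dx\,dy=0.\tag{10}$$

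### 5.1 The archimedean case

**5.1 Lemma.** *The function $\Psi$ vanishes on $\mathcal H$.*

*Proof.* By (9), $|y|^{d/2}\Psi$ is a uniform limit of functions with integral periods. So $|y|^{d/2}(\Psi(z+m!)-\Psi(z))\to0$ uniformly. Hence (10) holds for every $f_\infty$ with distinct real roots, whatever their size.

Let $z_0\in\mathcal H$. For $|\zeta|=1$, $\zeta\ne1$, the polynomial

$$f_\zeta(z)=(z-\bar z_0)^b-\zeta(z-z_0)^b$$

has $b$ distinct real roots. The integral of $|f_\zeta|^{-k}|y|^{d/2-2}$ is finite, and rotation about $z_0$ shows that it is independent of $\zeta$. We may therefore average (10) over $\zeta$.

By the binomial series, the average of $f_\zeta(z)^{-k}$ is $(z-\bar z_0)^{-d}$ on the upper half plane and $0$ on the lower half plane. The Bergman reproducing formula gives $\Psi(z_0)=0$. ∎

### 5.2 The non-archimedean case

Take $S$ so large that $\|W_p-\mathbf 1_p\|_1<1$ for $p\notin S$. These $W_p$ act as Hecke operators, and by Lemma 4.3 their product is invertible on $S_d(N,\psi)$. Let $\varphi'=\sum a(n)e(nz)$ be the image of $\varphi$.

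Put $\lambda_p=(-p)^k$. On the integers supported on $S$, let $\sigma$ be the multiplicative function with $\sigma(p^j)=\sum_{i=0}^j(\lambda_p/p)^i$.

**5.2 Lemma.** *For all $N'\mid N$ and all $n\ge1$ prime to $S$,*

$$\sum_{m\mid S^\infty}\sigma(m)\,a(nN'm)\,m^{1-d}=0.\tag{11}$$

*Proof.* For $p\in S$, put $s=v_p(N')$. At $\mathfrak p_b$ use the section

$$(c,c')\mapsto\lambda_p^{\min(v_p(c)-s,\ v_p(c'))}.$$

It is spherical for $s=0$, and equals $\Phi^0+\lambda_p^{-1}\Phi^1$ for $s=1$. Put $M_0=\prod_{p\in S}p^{r_p+1}$ and $U=\prod_{p\in S}U_p$. We integrate the identity $\Psi=0$ against $e(n\vartheta/M_0)$ over $\vartheta=(\theta_{p,b})_p\in U$.

Modulo the center, write $h_p=\begin{pmatrix}p^j&x\\0&1\end{pmatrix}\kappa$ with $\kappa\in\mathrm{GL}_2(\mathbb Z_p)$. The $i$-th section is evaluated at $(p^j,x-\theta_{p,i})\kappa$. Unless $j\ge r_p$ and $x\in U_p$, the value $W_p(h_p)$ does not depend on $\vartheta_p$, and the integral is zero.

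Now let $j\ge r_p$ and $x\in U_p$. For $p\mid N$, the section $\Phi^0$ at $\mathfrak p_{a_p}$ forces $\kappa\in K_0(p)$. So we may take $\kappa=1$ in all cases. The factors with $i<b$ are then non-zero constants. The remaining factor is

$$\lambda_p^{\min(j-s,\,v_p(x-\vartheta_p))}=1+\sum_{i=1}^{j-s}(\lambda_p^i-\lambda_p^{i-1})\,1_{v_p(x-\vartheta_p)\ge i}.$$

Our character has conductor $p^{r_p+1}$ at $p$, so only the terms with $i>r_p$ survive. Their integral is the value of the character at $x$, multiplied by

$$\sum_{i=r_p+1}^{j-s}(\lambda_p^i-\lambda_p^{i-1})p^{-i}=C_p\,\sigma(p^{\,j-s-r_p-1}),\qquad C_p\ne0.$$

The surviving cosets are represented by the rational matrices $\begin{pmatrix}M&x\\0&1\end{pmatrix}$ with $M=M_0N'm$. Such a matrix carries $\varphi'(z)$ to $M^{-d/2}\varphi'((z-x)/M)$, and the determinant factor in $W$ is $M^{-d/2}$. We obtain

$$\sum_{m\mid S^\infty}\sigma(m)M^{-d}\sum_{\substack{x\bmod M\\x\in U}}e(nx/M_0)\,\varphi'\Bigl(\frac{z-x}M\Bigr)=0.$$

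The series converges uniformly on horizontal lines. Its coefficient of $e(nz/M_0)$ is a non-zero multiple of the sum in (11). ∎

### 5.3 The spanning theorem in weight $k$

**5.3 Theorem.** *Let $k\ge2$, $b\ge3$ and $(k,b)\ne(2,3)$. For $p\mid N$ and $i\ne a_p,b$, fix $z_{p,i}\in\mathbb C^\times$. Let $(F,\alpha)$ range over the admissible pairs. Let $\Phi$ equal $\Phi^0+z_{p,i}\Phi^1$ at these $\mathfrak p_i$, and let it be arbitrary in $I_v$ at $v=\mathfrak p_{a_p},\mathfrak p_b$. Then the forms $E(\tau;\Phi)$ span $M_{kb}(N,\psi)$.*

*Proof.* By Proposition 4.4, the span contains every $E_{\mathbb Q}$ and every $P_W$. For each $p\mid N$, take the spherical section at $\mathfrak p_b$, and $\Phi^0$ or $\Phi^1$ at $\mathfrak p_{a_p}$. The resulting $E_{\mathbb Q}$ are non-zero multiples of the Eisenstein series at the cusps of $\Gamma_0(N)$, and every cusp occurs. It remains to deduce $\varphi'=0$ from (11).

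For distinct newforms $h$, the sequences $(a_h(n))_{(n,S)=1}$ are linearly independent. So we may assume that $\varphi'$ comes from a single newform $h$, of level $N_h\mid N$.

The coefficients $a(m)$ with $m\mid S^\infty$ then determine $\varphi'$, and they form an element of $\bigotimes_{p\in S}\mathcal S_p$. Here $\mathcal S_p$ is the line spanned by $(a_h(p^j))_{j\ge0}$, unless $p\mid N/N_h$. In that case it is the plane of all sequences satisfying the Hecke recursion of $h$.

Let $\mathsf U$ be the shift $(A_j)\mapsto(A_{j+1})$, and put

$$\mathcal T_p=\sum_{j\ge0}\sigma(p^j)p^{j(1-d)}\mathsf U^j=(1-p^{1-d}\mathsf U)^{-1}(1-\lambda_pp^{-d}\mathsf U)^{-1}.$$

The series converges on our sequences because $k<d/2$. The conditions (11) say that our tensor is killed by the tensor product of the maps

$$A\mapsto\bigl((\mathcal T_pA)_s\bigr)_{0\le s\le v_p(N)}.$$

Each of these maps is injective. For $p\mid N$, the operator $\mathcal T_p$ is an automorphism of $\mathcal S_p$, and a sequence in $\mathcal S_p$ is determined by its first two terms. For $p\nmid N$, Rankin's identity gives

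$$\sum_j\sigma(p^j)a_h(p^j)p^{j(1-d)}=\frac{1-\psi(p)\lambda_pp^{-d}}{\prod_\mu(1-\mu p^{1-d})(1-\mu\lambda_pp^{-d})}\ne0,$$

where $\mu$ runs over the two roots of the Hecke polynomial. Hence $\varphi'=0$, and so $\varphi=0$. ∎

## 6 Averaging over CM fields

In this section $F$ is fixed and $V$ is as in Section 2.2. Let $\mathfrak X$ be the space of skew-adjoint endomorphisms of $V$ in case (O), and of self-adjoint $K_\alpha$-linear endomorphisms in case (U). For $X\in\mathfrak X$, define $f_X\in F[x]$, of degree $k$, and algebras $L_X\subset K_X$ as follows.

| Case | $f_X$ | $L_X$ | $K_X$ |
|---|---|---|---|
| (O) | $f_X(x^2)=\det(x-X)$ | $F[X^2]$ | $F[X]$ |
| (U) | $f_X(x)=\det_{K_\alpha}(x-X)$ | $F[X]$ | $K_\alpha[X]$ |

If $X$ is invertible and $f_X$ is separable, then $V$ is free of rank one over $K_X$. In this case $q(z)=\operatorname{Tr}_{L_X/F}(\xi z\bar z)$ for some $\xi\in L_X^\times$, and the centralizer of $X$ in $G$ is the norm one torus of $K_X/L_X$.

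Fix a $G(F\otimes\mathbb R)$-invariant norm on $\mathfrak X\otimes\mathbb R$. Densities refer to the balls $|X|\le T$ as $T\to\infty$.

### 6.1 A square-free sieve

We use [Ol, Theorem 1.2] for the diagram $A_{k-1}$. It concerns polynomials $x^k+p_2x^{k-2}+\dots+p_k$ over $F$, taken modulo the scaling $p_j\mapsto t^jp_j$ and ordered by weighted height. Put $w=2+\dots+k$. For some $\delta>0$ and all large $M$, the number of classes of height less than $Y$ whose minimal discriminant is divisible by the square of a prime of norm greater than $M$ is $O(Y^{w+\epsilon}/M+Y^{w-\delta})$.

We need the following consequence, valid for each $\eta>0$ with some $\delta'>0$:

$$\#\Bigl\{f=x^k+\sum_{j=1}^k a_jx^{k-j}\in\mathfrak o[x]:\ |a_j|\ll T^j,\ \ \mathfrak p^2\mid\operatorname{disc}f\text{ for some }\mathrm N\mathfrak p>T^\eta\Bigr\}\ll T^{bk(k+1)/2-\delta'}.\tag{12}$$

To deduce it, pass to $k^kf((x-a_1)/k)$, and let $\mathfrak a$ be the ideal of largest norm with $\mathfrak a^j\mid p_j$ for all $j$. The polynomials with $\mathrm N\mathfrak a>T^\eta$ satisfy the bound by direct counting. For the others, $\mathfrak p\nmid\mathfrak a$ and the height is $O(T^b/\mathrm N\mathfrak a)$. For given $a_1$ and $\mathfrak a$, each class occurs $O(T^\epsilon)$ times, and the sum over $\mathfrak a$ converges.

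**6.1 Lemma.** *In any lattice in $\mathfrak X$, consider the $X$ for which $\mathfrak p^2\mid\operatorname{disc}f_X$ for some prime with $\mathrm N\mathfrak p>M$. The upper density of this set tends to zero as $M\to\infty$.*

*Proof.* After scaling, we may assume that every $X$ preserves an integral lattice $\Lambda_0$ with an orthogonal basis. The polynomial $\operatorname{disc}f_X$ on $\mathfrak X$ is square-free. In case (U) it is the discriminant of a generic matrix, and in case (O) this follows from (13) below. So the condition at $\mathfrak p$ has density $O(\mathrm N\mathfrak p^{-2})$.

For small fixed $\eta$, counting in residue classes shows that the primes with $M<\mathrm N\mathfrak p\le T^\eta$ contribute $O(1/M)$. Call $X$ *bad* if its discriminant is non-zero and divisible by $\mathfrak p^2$ for some $\mathrm N\mathfrak p>T^\eta$. We show that the bad $X$ have density zero.

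*Case (O).* Let the Gram matrix be $\operatorname{diag}(q_1,\dots,q_4)$, with determinant $\varrho$. Write $X=(x_{ij}q_j)$ with $(x_{ij})$ skew-symmetric of Pfaffian $P$. Then $f_X=x^2+cx+\varrho P^2$, where $c=\sum_{i<j}q_iq_jx_{ij}^2$. Its discriminant is the norm, from the étale algebra $F[\sqrt\varrho]$, of

$$c+2\sqrt\varrho\,P=\sum_{j=2}^4q_1q_j\Bigl(x_{1j}\pm\frac{\sqrt\varrho}{q_1q_j}x_{lm}\Bigr)^2,\qquad\{j,l,m\}=\{2,3,4\}.\tag{13}$$

The number of bad discriminants is $\ll\sum_{\mathrm N\mathfrak p>T^\eta} T^{4b}\,\mathrm N\mathfrak p^{-2}\ll T^{4b-\eta}$. By the divisor bound, each comes from $O(T^\epsilon)$ values of (13).

Each value of (13) is taken $O(T^{2b+\epsilon})$ times. To see this, fix one of the three variables, and apply the divisor bound to the remaining definite binary form. So there are $O(T^{6b-\eta+\epsilon})$ bad $X$, while $\dim_{\mathbb Q}\mathfrak X=6b$.

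*Case (U).* Let $e_1$ be the first basis vector, and put $\mu_j=\langle X^je_1,e_1\rangle\in\mathfrak o$. Let $\mathbf M=(\mu_{i+j})_{0\le i,j<k}$, and let $\mathbf M'$ be its leading $(k-1)\times(k-1)$ block.

We claim that $\det\mathbf M$ and $\det\mathbf M'$ are coprime polynomials. Over $\mathbb C$, the first vanishes exactly when $e_1$ fails to be cyclic for $X$ or for ${}^tX$. The matrices that preserve some $j$-dimensional subspace containing $e_1$ form an irreducible variety of codimension at least $k-j$. So there are at most two hypersurface components, both with $j=k-1$. Each contains $\operatorname{diag}(X',0)$ for generic $X'$ of size $k-1$, and $\det\mathbf M'\ne0$ there. This proves the claim.

The norms of these two polynomials are coprime polynomials over $\mathbb Q$. By Ekedahl's sieve [Ek], the values of two coprime integer polynomials have greatest common divisor at most $C$, outside a set whose upper density tends to zero as $C\to\infty$. We may therefore fix $C$, and assume that $\det\mathbf M\ne0$ and that the two norms have greatest common divisor at most $C$. Then $\operatorname{coker}\mathbf M$ is the sum of a cyclic module and a module of bounded order. It has $O(T^\epsilon)$ submodules.

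Fix such an $X$, and let $\Lambda_1$ be the lattice spanned by $e_1,\dots,X^{k-1}e_1$. Any other endomorphism with the same $f_X,\mu_1,\dots,\mu_{k-1}$ is $hXh^{-1}$ for some $h\in G(F)$ fixing $e_1$. The lattice $h^{-1}\Lambda_0$ lies between $\Lambda_1$ and its Hermitian dual, and the quotient of these two is $\operatorname{coker}\mathbf M$. Since $\operatorname{Aut}\Lambda_0$ is finite, there are $O(T^\epsilon)$ such $h$.

There are $O(T^{bk(k-1)/2})$ choices for $\mu_1,\dots,\mu_{k-1}$. By (12), the bad $X$ under consideration number $O(T^{bk^2-\delta'+\epsilon})$, while $\dim_{\mathbb Q}\mathfrak X=bk^2$. ∎

### 6.2 The genus theta series

Let $v\mid p$ be a finite place of $F$. A *standard lattice* over $F_v$ is a lattice

$$\bigl(\mathcal O_B,\ \operatorname{Tr}_{A/F_v}(\xi z\bar z)\bigr).$$

Here $A/F_v$ is étale of degree $k$, with absolute different $\partial_A$, and $B/A$ is quadratic étale. The ideal $\xi\partial_A$ must be a square-free product of primes inert in $B$. In case (U) we require $B=A\otimes_F K_\alpha$, and we regard the lattice as Hermitian. The *level* of these data is $d_{B/A}\,\xi\partial_A\cap\mathbb Z_p$.

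**6.2 Proposition.** *Let $\Lambda\subset V$ be a lattice that is standard at every finite place. Suppose that the level is trivial for $v\nmid N$. For each $p\mid N$, suppose that it divides $p$ at every $v\mid p$, and equals $p$ for at least one such $v$. Then the series (7) lies in $\mathcal Y_d(N,\psi)$.*

*Proof.* Choose $v_0\nmid2N\partial$ at which $\alpha$ is a square. Since $\Lambda_{v_0}$ is split and unimodular, we can take $A$ to be an unramified field and $B=A\times A$ there. Let $\Sigma$ be a large finite set of finite places, containing $v_0$ and the divisors of $2N\partial$.

For $v\in\Sigma$, choose an invertible $X_v\in\mathfrak X(F_v)$ with $f_{X_v}$ separable that gives the algebras $A\subset B$. Conjugation from $G(F_v)\times(B\cap\mathfrak X(F_v))$ to $\mathfrak X(F_v)$ is a submersion at $(1,X_v)$. So $X_v$ has a compact open neighborhood $\Omega_v$, stable under the stabilizer of $\Lambda_v$, all of whose elements give isomorphic standard structures on $\Lambda_v$.

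For $g\in G(\mathbb A_{F,f})$, call $X\in\mathfrak X(F)$ *good for $g$* if

- $g_v^{-1}Xg_v\in\Omega_v$ for $v\in\Sigma$;
- $X$ preserves $g_v\Lambda_v$, and $\mathfrak p_v^2\nmid\operatorname{disc}f_X$, for $v\notin\Sigma$.

Let $X$ be good for $g$. By the condition at $v_0$ and the positivity of $q$, the algebra $L=L_X$ is a totally real field of degree $d$, and $K=K_X$ is a CM extension of it.

For $v\notin\Sigma$, the order $\mathfrak o_v[x]/(f_X)$ is maximal, so $g_v\Lambda_v$ is a self-dual $\mathcal O_L$-module. In case (U), it is an $\mathcal O_K$-module because $K_\alpha/F$ is unramified at $v$. In case (O), after scaling by a generator of $\partial_L$, it is a unimodular binary lattice in odd residue characteristic at each place of $L$ above $v$. So $K/L$ is unramified there and the lattice is again an $\mathcal O_K$-module.

Together with the conditions at $\Sigma$, this identifies $g\Lambda$ with an ideal lattice $(\mathfrak A,\xi)$ as in Section 1.1, with $d_{K/L}\mathcal N\cap\mathbb Z=N\mathbb Z$. The character of the rational form $\operatorname{Tr}q$ equals both $\chi_{K/L}|_{\mathbb A^\times}$ and $\psi$.

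Let $n_T(g)$ be the number of $X$ with $|X|\le T$ that are good for $g$. By Lemma 6.1,

$$n_T(g)\sim c\,T^{\dim_{\mathbb Q}\mathfrak X},$$

where $c$ is the product of the local volumes. Conjugation preserves these volumes, so $c$ is independent of $g$. The factors outside $\Sigma$ are $1-O(\mathrm N\mathfrak p_v^{-2})$, so $c>0$ if $\Sigma$ is large enough.

The genus is finite. Hence (7) is the limit of

$$c^{-1}T^{-\dim_{\mathbb Q}\mathfrak X}\int_{G(F)\backslash G(\mathbb A_{F,f})}n_T(g)\,\Theta(g\Lambda)\,dg.$$

Unfold this integral over the finitely many $G(F)$-orbits of $X$ that occur. Being good for $g$ is unchanged when $g$ is multiplied on the left by an adelic point of the centralizer of $X$. Integrating over that torus first expresses the integral as a finite linear combination of forms (1) in $\mathcal Y_d(N,\psi)$. This space is finite dimensional, so it contains the limit. ∎

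## 7 The main global theorem

### 7.1 Statement and proof

**7.1 Theorem.** *Let $d\ge8$ be composite, let $N$ be square-free, and let $\psi$ be a real character modulo $N$ with $\psi(-1)=(-1)^d$. If $N=1$, assume that $4\mid d$. Then*

$$\mathcal Y_d(N,\psi)=M_d(N,\psi).$$

The assumption for $N=1$ is necessary, since $\mathfrak A$ is then an even unimodular lattice of rank $2d$.

*Proof.* If $d$ is even, take $k=2$, $b=d/2\ge4$, and case (O). If $d$ is odd, write $d=kb$ with $k,b\ge3$, and take case (U). Let $(F,\alpha)$ be admissible. We will realize the sections of Theorem 5.3 by standard lattices. By the *index* of a local lattice we mean its index in its dual.

Suppose $F_v=\mathbb Q_p$ and $\alpha$ has class $u$ at $v$. Let $\mathbb Q_{p^2}$ be the unramified quadratic extension. For $0\le j\le k$, define $\Lambda(j)$ by

$$A=\mathbb Q_p^k,\qquad B=\mathbb Q_{p^2}^k,\qquad\xi=(\underbrace{p,\dots,p}_j,1,\dots,1).$$

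It has index $p^{2j}$. The ambient space depends only on the parity of $j$, and the two parities give the two possible spaces.

Suppose $p\mid\Delta$ and $v=\mathfrak p_1$. We use the following two lattices, with $\varepsilon\in\mathbb Z_p^\times$.

- In case (O), take $A=\mathbb Q_p^2$ and $B=B_1\times\mathbb Q_{p^2}$, where $B_1$ is the ramified field that gives discriminant $\Delta$. Take $\xi=(\varepsilon,1)$ or $(\varepsilon,p)$. The indices are $p$ and $p^3$.
- In case (U), take $A=\mathbb Q_p^k$ with $\xi=(\varepsilon,1,\dots,1)$, or $A=\mathbb Q_p^{k-2}\times\mathbb Q_p(\sqrt\Delta)$ with $\xi=(\varepsilon,1,\dots,1,1/\sqrt\Delta)$. The indices are $p^k$ and $p^{k-2}$.

Changing the square class of $\varepsilon$ changes the ambient space. So each of the two local spaces contains lattices of both indices, all of level $p$.

For each $p\mid N$ we now allow the following choices.

| Place | Case (O) | Case (U) |
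|---|---|---|
| $\mathfrak p_{a_p}$, for $p\mid\Delta$ | the two lattices above | the two lattices above |
| $\mathfrak p_{a_p}$, for $p\nmid\Delta$ | $\Lambda(0),\ \Lambda(2)$ | $\Lambda(0),\ \Lambda(2)$ |
| $\mathfrak p_b$ | $\Lambda(0),\ \Lambda(2)$ | $\Lambda(1),\ \Lambda(3)$ |

In each entry, the two lattices lie in a single local space. In case (O), we also fix one of $\Lambda(1)$ and $\Lambda(2)$ at $\mathfrak p_2$. This place is available because $b\ge4$.

At all other finite places we take a self-dual standard lattice with $A=F_v^k$. Here $B=F_v^2\times F_v[\sqrt\alpha]$ in case (O), and $B=F_v[\sqrt\alpha]^k$ in case (U).

These local spaces come from a totally positive global space exactly when the product of their Weil indices is $1$. The product is $\pm1$, and replacing one local space by the other changes its sign. Self-dual places contribute $1$, so the product depends only on $d$ and on the choices above $N$.

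If $\Delta\ne1$, we adjust the sign at a place $\mathfrak p_1$ dividing $\Delta$. This covers case (U). If $\Delta=1$ and $N>1$, we adjust it at a place $\mathfrak p_2$. If $N=1$, each real place contributes $-1$, and $b$ is even. Thus the choices can be made once for all admissible pairs.

Every combination in the table now defines a global lattice that satisfies Proposition 6.2. Two lattices of different index give linearly independent sections in (7). Taking linear combinations, we obtain arbitrary sections at all $\mathfrak p_{a_p}$ and $\mathfrak p_b$. At the other places above $N$, the sections are fixed and of the form $\Phi^0+z\Phi^1$ with $z\ne0$. So $\mathcal Y_d(N,\psi)$ contains the spanning set of Theorem 5.3. ∎

### 7.2 Petersson products and class number relations

Write $L(0,\chi_{K/L})\mathcal F=\sum_{m\ge0}A_m\,e(m\tau)$. Then $A_0=L(0,\chi_{K/L})$, and by (1) the other $A_m$ are explicit counts of ideals.

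**7.2 Corollary.** *Let $d,N,\psi$ be as in Theorem 7.1, and let $\mathcal F$ range over the forms (1) with these invariants.*

1. *Every non-zero $\varphi\in S_d(N,\psi)$, whether or not it is an eigenform, satisfies $\langle\mathcal F,\varphi\rangle\ne0$ for some $\mathcal F$.*
2. *A finite relation $\sum c_mA_m=0$ holds for every $\mathcal F$ if and only if it holds for the Fourier coefficients of every form in $M_d(N,\psi)$.*
3. *The space $M_d(N,\psi)$ is spanned by theta series of fractional ideals of CM fields of degree $2d$.*

*Proof.* Parts 1 and 2 restate the theorem. Part 3 follows from it and the last paragraph of Section 2.2. ∎

Part 2 says that, in these degrees, Hecke's method finds every universal linear relation between $L(0,\chi_{K/L})$ and these ideal counts.
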